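\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{assertion}{Statement}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\es}{\varnothing}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\addM}{\operatorname{add}(\mathcal M)}
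\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Match}{\operatorname{Match}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\term}[1]{\emph{#1}}

\begin{document}

\begin{frontmatter}

\title{Continuous homomorphic images and squares of $\mathbb R$-factorizable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved in ZFC that continuous homomorphisms of topological groups do not preserve $\R$-factorizability, which solves a problem of Tkachenko.
There is a separable Abelian group that has all finite powers $\R$-factorizable and admits a continuous isomorphism onto a non-$\R$-factorizable group.
The product of an $\R$-factorizable group and a countable group need not be $\R$-factorizable.
A Tychonoff paratopological group with $\R$-factorizable symmetrization need not be $\R$-factorizable.
The problem on squares is also solved in ZFC: there is a Lindel\"of group whose square is not $\R$-factorizable.
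\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

By a theorem of Pontryagin, a continuous function on a compact group comes from a metrizable quotient of that group. Tkachenko \cite{Tk1991a,Tk1991b} turned this property into a definition. A topological group $G$ is \term{$\R$-factorizable} if every continuous $f\colon G\to\R$ has the form $h\circ\pi$, where $\pi$ is a continuous homomorphism of $G$ onto a second countable topological group and $h$ is continuous. Lindel\"of groups, subgroups of Lindel\"of $\Sigma$-groups and dense subgroups of products of Lindel\"of $\Sigma$-groups are $\R$-factorizable. The theory is presented in Chapter~8 of the book \cite{AT}; for paratopological groups see \cite{ST2010}.

Factorization theorems for groups are closely tied to chain conditions. Reznichenko \cite{Rez2023} proved that a regular almost paratopological Lindel\"of $\Sigma$-group $G$ is $\om$-cellular. His argument transfers a property twice: first from $G$ to $G^2$, where the symmetrization $\sym G$ lies as a closed subspace, and then from $\sym G$ to $G$ along a continuous isomorphism. Whether $\R$-factorizability itself survives these two transfers are basic problems of the theory, already for topological groups.
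\begin{itemize}
\item Is a continuous homomorphic image of an $\R$-factorizable group $\R$-factorizable?
\item Is the square of an $\R$-factorizable group $\R$-factorizable?
\end{itemize}
In \cite{Tk2006} Tkachenko singles out the first one as one of the main problems on this class of groups. Reznichenko and Sipacheva include both in their list of the four most important problems on $\R$-factorizability \cite[Questions 2 and 3]{RS2026}.

The image is known to be $\R$-factorizable when the homomorphism is open \cite[Theorem 8.4.2]{AT} and when the image is a $P$-group \cite{Tk2006}. Sipacheva \cite{Sip2023} and Reznichenko \cite{Rez2023b} constructed pairs of Lindel\"of groups with a non-$\R$-factorizable product; the two factors in these examples are different. In \cite{RS2026} it is shown that an $\R$-factorizable group that is not pseudo-$\aleph_1$-compact would be a counterexample to both problems.

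This article solves both problems in the negative, with no additional set-theoretic assumptions. We construct a separable Boolean group $G$ all of whose finite powers are $\R$-factorizable (Theorem~\ref{t:fact}) and a countable group $Y$ such that $G\times Y$ is not $\R$-factorizable (Theorem~\ref{t:prod}). Giving $Y$ the discrete topology, we obtain the main result: \emph{a continuous isomorphic image of an $\R$-factorizable group need not be $\R$-factorizable} (Theorem~\ref{t:image}). The transfer from $\sym H$ to a paratopological group $H$ fails as well (Corollary~\ref{c:sym}). For each $d\geq2$ we construct a group $L$ such that $L^{d-1}$ is Lindel\"of and $L^d$ is not $\R$-factorizable (Theorem~\ref{t:power}). The case $d=2$ solves the problem on squares. Lindel\"of groups with non-Lindel\"of squares were first obtained in ZFC by Peng and Wu \cite{PW2018}, by another method.

Several ingredients come from earlier work. The retraction in Section~\ref{sec:trees} is a version of the one found by Gartside, Reznichenko and Sipacheva in their study of Mal'tsev spaces \cite{GRS1997}; such retractions are also behind the examples in \cite{Rez2023b,Sip2023}. Topologies on sets of reals generated by an unbounded chain of functions were studied by Todor\v{c}evi\'c \cite{Tod1989}. Baire category below $\covM$ is used in the same way as in Moore's construction of a Michael space \cite{Moore1999}. The diagonalization in Section~\ref{sec:chain} is taken from Bartoszy\'nski \cite{Bar1987}, and the partition in Section~\ref{sec:powers} is built by the method of Przymusi\'nski \cite{Prz1978}.

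\section{Definitions and notation}\label{sec:defs}

Topological groups are assumed to be Hausdorff. All groups constructed below are Abelian and are written additively. A group with a topology is \term{semitopological} if its translations are continuous, and \term{paratopological} if addition is jointly continuous. For a paratopological group $H$, the topological group $\sym H$ is the same group with the sets $U\cap(-U)$ as a base at zero, where $U$ runs over the neighborhoods of zero in $H$. For paratopological groups, $\R$-factorizability is defined by means of homomorphisms onto second countable paratopological groups. A Tychonoff space is \term{pseudo-$\aleph_1$-compact} if it has no uncountable discrete family of nonempty open sets.

Following \cite{XL2012}, we call a function $f\colon H\to\R$ on a semitopological group \term{$\om$-uniformly continuous} if there is a countable family $\cV$ of neighborhoods of zero with the following property: for all $g\in H$ and $\ep>0$ there is $V\in\cV$ such that $|f(g+v)-f(g)|\leq\ep$ for every $v\in V$.

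\begin{assertion}\label{a:unif}
Let $\pi$ be a continuous homomorphism of a semitopological group $H$ to a first countable semitopological group $H'$, and let $h\colon H'\to\R$ be continuous. Then $h\circ\pi$ is $\om$-uniformly continuous.
\end{assertion}
\begin{proof}
Take for $\cV$ the preimages of the members of a countable base at the identity of $H'$.
\end{proof}

The product topology on $\om^\om$, on its finite powers and on their subsets is called \term{standard}. For $s\in\om^{<\om}$, the length of $s$ is $|s|$, and the \term{cone} $[s]$ consists of all $x\in\om^\om$ extending $s$. A \term{tree} is a nonempty set $T\subset\om^{<\om}$ closed under initial segments. We put
\[
[T]=\{x\in\om^\om: x\rs n\in T\text{ for all }n\}
\]
and write $\partial T$ for the set of minimal elements of $\om^{<\om}\setminus T$. The cones $[s]$, $s\in\partial T$, form a partition of $\om^\om\setminus[T]$.

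``Almost all'' means ``all but finitely many''. The cardinal $\gb$ is the least size of a subset of $\om^\om$ that is unbounded in the order $\leq^*$ of eventual domination. The cardinals $\covM$ and $\addM$ are the least numbers of meager subsets of $2^\om$ whose union is $2^\om$ and is nonmeager, respectively. A \term{chopped real} is a pair $(z,\Pi)$, where $z\in2^\om$ and $\Pi$ is a partition of $\om$ into finite intervals. We put
\[
\Match(z,\Pi)=\{y\in2^\om: y\rs I=z\rs I\text{ for infinitely many }I\in\Pi\}.
\]
We need the following classical facts; see \cite[Sections 2 and 5]{Blass}.
\begin{enumerate}
\item[(F1)] The cardinals $\gb$ and $\addM$ are regular and uncountable, and $\addM=\min\{\gb,\covM\}$.
\item[(F2)] There is an unbounded $\leq^*$-increasing sequence $(g_\al)_{\al<\gb}$ of nondecreasing functions.
\item[(F3)] Given fewer than $\gb$ partitions of $\om$ into finite intervals, there is a partition of $\om$ into finite intervals $J_0,J_1,\dots$ such that, for each given $\Pi$, almost every $J_i$ contains an interval of $\Pi$.
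\item[(F4)] A subset of $2^\om$ is meager if and only if it is disjoint from some set $\Match(z,\Pi)$.
\item[(F5)] $\Match(z,\Pi)\subset\Match(z',\Pi')$ if and only if almost every $I\in\Pi$ contains some $I'\in\Pi'$ with $z\rs I'=z'\rs I'$.
\item[(F6)] A nonempty Polish space is not the union of fewer than $\covM$ nowhere dense sets.
\end{enumerate}

\section{Boolean groups defined by trees}\label{sec:trees}

Let $X\subset\om^\om$ and let $\cT$ be a family of trees. Denote by $X_\cT$ the set $X$ with the topology generated by the standard topology and the sets $X\cap[T]$, $T\in\cT$.

Let $G(X)$ be the group of finite subsets of $X$, with symmetric difference as addition. For $x\in X$ we write $\hat x=\{x\}\in G(X)$. For $w\in G(X)$ put
\[
O(w)=\{s\in\om^{<\om}: |w\cap[s]|\text{ is odd}\},
\qquad
\|w\|=\sum_{s\in O(w)}2^{-|s|}.
\]
The set $O(u+v)$ is the symmetric difference of $O(u)$ and $O(v)$. Hence $\|u+v\|\leq\|u\|+\|v\|$. Also $0<\|w\|\leq2|w|$ for $w\neq\es$, so $\|u+v\|$ is an invariant metric on $G(X)$. Each tree $T$ defines a subgroup
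\[
H_T=\{w\in G(X): O(w)\cap\partial T=\es\}.
\]
The definitions give the following properties.
\begin{enumerate}
\item[(G1)] If $\|u+v\|<2^{-n}$, then $O(u)$ and $O(v)$ contain the same sequences of length at most $n$.
\item[(G2)] If $x\rs n=y\rs n$, then $\|\hat x+\hat y\|\leq2^{1-n}$.
\item[(G3)] $\hat x+\hat y\in H_T$ if and only if either $x,y\in[T]$, or $x$ and $y$ extend the same element of $\partial T$.
\end{enumerate}
Denote by $G(X,\cT)$ the group $G(X)$ with the Hausdorff group topology whose base at zero consists of the sets
\[
V(\Phi,k)=\{w\in G(X): \|w\|<2^{-k}\text{ and }w\in H_T\text{ for all }T\in\Phi\},
\]
where $\Phi\subset\cT$ is finite and $k\in\om$. We call these neighborhoods \term{basic}.

\begin{proposition}\label{p:unif}
Every $\om$-uniformly continuous function on a finite power of $G(X,\cT)$ factors through a continuous homomorphism onto a second countable topological group.
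\end{proposition}
\begin{proof}
Let $f$ be $\om$-uniformly continuous on $G(X,\cT)^d$. We may assume that the family $\cV$ consists of sets $V(\Phi,k)^d$. They involve only a countable family $\cT_0\subset\cT$ of trees, and $f$ is continuous on $G(X,\cT_0)^d$. It remains to see that $G(X,\cT_0)$ is second countable.

The metric group $G(X)$ is separable by (G2). The set $O(w)\cap\partial T$ is finite and determines the coset $w+H_T$, so $G(X)/H_T$ is countable. The group $G(X,\cT_0)$ embeds in the product of the metric group $G(X)$ and the discrete groups $G(X)/H_T$, $T\in\cT_0$.
\end{proof}

Let $G^{\mathrm{odd}}$ be the set of $w\in G(X,\cT)$ of odd cardinality. It is clopen by (G1). If $w\in G^{\mathrm{odd}}$, then the empty sequence belongs to $O(w)$, and every member of $O(w)$ has an immediate successor in $O(w)$. Define $r(w)\in\om^\om$ recursively: $r(w)(n)$ is the least $a\in\om$ such that $(r(w)\rs n)^\frown a\in O(w)$. Every cone containing $r(w)$ meets the finite set $w$, so $r(w)\in w$. In particular, $r(\hat x)=x$.

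\begin{proposition}\label{p:retr}
The mappings $X_\cT\to G(X,\cT)$, $x\mapsto\hat x$, and $r\colon G^{\mathrm{odd}}\to X_\cT$ are continuous. Moreover, if $w,w'\in G^{\mathrm{odd}}$ and $\|w+w'\|<2^{-n}$, then $r(w)\rs n=r(w')\rs n$.
\end{proposition}
\begin{proof}
The first mapping is continuous by (G2) and (G3). The last assertion follows from (G1). It remains to show that $r^{-1}([T])$ is open for $T\in\cT$.

Let $x=r(w)\in[T]$. Choose $n$ with $w\cap[x\rs n]=\{x\}$, and let $w'\in w+V(\{T\},n)$. Then $r(w')$ extends $x\rs n$. Suppose that $r(w')$ extends some $s\in\partial T$. Then $s\in O(w')$, and $s\in O(w)$ because $w+w'\in H_T$. On the other hand, $x\rs n\in T$ and $s\notin T$, so $[s]\subset[x\rs n]\setminus\{x\}$. Thus $w\cap[s]=\es$, a contradiction. Hence $r(w')\in[T]$.
\end{proof}

\section{A chain of subsets of \texorpdfstring{$\om\times\om$}{omega x omega}}\label{sec:chain}

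For $S,B\subset\om\times\om$ we put
\[
S(j)=\{a\in\om:(j,a)\in S\},
\qquad
\mu(S)=\sum_{j\in\om}2^{-j}|S(j)|,
\]
and we write $S\sqsubseteq B$ if $S(j)\subset B(j)$ for almost all $j$. Note that $\mu(S)<2^{-n}$ implies $S(j)=\es$ for $j\leq n$.

\begin{proposition}\label{p:chain}
There are a regular uncountable cardinal $\ka\leq\covM$ and sets $B_\al\subset\om\times\om$, $\al<\ka$, such that
\begin{enumerate}
\item[\rm(B1)] $0\in B_\al(j)\neq\om$ for all $\al$ and $j$;
\item[\rm(B2)] $B_\be\sqsubseteq B_\al$ for $\be<\al$;
\item[\rm(B3)] if $(S_k)_{k\in\om}$ is a sequence of subsets of $\om\times\om$, $\mu(S_k)\to0$, and for each $k$ there is $\be$ with $S_k\sqsubseteq B_\be$, then there is $\al$ such that $S_k\subset B_\al$ for infinitely many $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ka=\addM$. When checking (B3) we may pass to a subsequence, so we assume that $\mu(S_k)<2^{-k-1}$. Then all sets $S_k(j)$ are finite and $S_k(j)=\es$ for $j\leq k$. By (F1) there are two cases.

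\smallskip
\emph{Case 1: $\ka=\gb$.} Take $(g_\al)_{\al<\ka}$ from (F2) and put
\[
B_\al=\{(j,a):a\leq g_\al(j)\}.
\]
Conditions (B1) and (B2) hold. Let us check (B3). Since $\ka$ is regular and uncountable, there is $\be$ with $S_k\sqsubseteq B_\be$ for all $k$. The set $S_k\setminus B_\be$ is finite; let $g(k)\in\om$ be an upper bound of the second coordinates of its points. Choose $\al>\be$ such that $g(k)<g_\al(k)$ for infinitely many $k$. Take such a $k$, so large that $g_\be(j)\leq g_\al(j)$ for all $j>k$. If $(j,a)\in S_k$, then $j>k$, and either $a\leq g_\be(j)\leq g_\al(j)$ or $a\leq g(k)<g_\al(k)\leq g_\al(j)$. Hence $S_k\subset B_\al$.

\smallskip
\emph{Case 2: $\ka=\covM<\gb$.} Cover $2^\om$ by meager sets $M_\al$, $\al<\ka$. Since $\ka=\addM$, by (F4) we can recursively choose chopped reals $(z_\al,\Pi_\al)$ such that
\[
\Match(z_\al,\Pi_\al)\subset(2^\om\setminus M_\al)\cap\bigcap_{\be<\al}\Match(z_\be,\Pi_\be).
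\]
Apply (F3) to the partitions $\Pi_\al$, $\al<\ka$, and put
\[
C_\al(i)=\{u\in2^{J_i}: u\rs I=z_\al\rs I\text{ for some }I\in\Pi_\al\text{ with }I\subset J_i\}.
\]
For each $\al$ only finitely many of these sets are empty; replace each empty one by $2^{J_i}$. Then:
\begin{enumerate}
\item[(a)] if $\be<\al$, then $C_\al(i)\subset C_\be(i)$ for almost all $i$;
\item[(b)] for each $y\in2^\om$ there is $\al$ such that $y\rs J_i\notin C_\al(i)$ for almost all $i$.
\end{enumerate}
Here (a) follows from (F5), and in (b) any $\al$ with $y\in M_\al$ is suitable.

Split $\om$ into consecutive intervals $R_j$ with $|R_j|=2^j$. Fix surjections
\[
p_j\colon\om\setminus\{0\}\to\prod_{i\in R_j}2^{J_i}
\]
and define $B_\al$ by
\[
B_\al(j)=\{0\}\cup\{a>0: p_j(a)(i)\notin C_\al(i)\text{ for some }i\in R_j\}.
\]
Condition (B1) holds because the sets $C_\al(i)$ are nonempty, and (B2) follows from (a).

Let us check (B3). Put $S=\bigcup_kS_k$. Then $\mu(S)\leq1$, so $|S(j)|\leq2^j$. Hence we can assign distinct indices $i(j,a)\in R_j$ to the nonzero $a\in S(j)$. Choose $y\in2^\om$ such that $y\rs J_{i}=p_j(a)(i)$ whenever $i=i(j,a)$. If $\al$ is given by (b), then $S\sqsubseteq B_\al$. Since $S_k(j)=\es$ for $j\leq k$, we get $S_k\subset B_\al$ for almost all $k$.
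\end{proof}

\section{Continuous isomorphic images}\label{sec:images}

Fix $\ka$ and $(B_\al)_{\al<\ka}$ from Proposition~\ref{p:chain}. For $\al<\ka$ and $m\in\om$ define the tree
\[
T_{\al,m}=\{s\in\om^{<\om}: s(j)\in B_\al(j)\text{ whenever }m\leq j<|s|\}.
\]
Throughout this section
\[
\cT=\{T_{\al,m}:\al<\ka,\ m\in\om\},
\qquad
X=\bigcup_{T\in\cT}[T],
\qquad
G=G(X,\cT),
\]
and $H_{\al,m}$ stands for $H_{T_{\al,m}}$. If a function is identified with its graph, then $X$ is the set of $x\in\om^\om$ such that $x\sqsubseteq B_\al$ for some $\al$.

\begin{proposition}\label{p:X}
The following assertions hold.
\begin{enumerate}
\item[\rm(1)] $X$ is not covered by countably many sets $[T]$, $T\in\cT$.
\item[\rm(2)] If $\de\leq\ga<\ka$ and $l,m\in\om$, then $[T_{\ga,l}]\cap[T_{\de,m}]$ is open in the standard topology of $[T_{\de,m}]$.
\item[\rm(3)] The group $G$ is separable.
\item[\rm(4)] Let $w_k\in G$ and $\|w_k\|\to0$. Then there are $\al<\ka$ and a subsequence of $(w_k)$ such that every subgroup $H_{\ga,l}$ with $\ga\geq\al$ contains almost all terms of this subsequence.
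\end{enumerate}
\end{proposition}
\begin{proof}
(1) By (B2) and the regularity of $\ka$, it suffices to find, for a given $\be$, a point $x\in X$ with $x\not\sqsubseteq B_\be$. By (B1) there are $a_k\in\om\setminus B_\be(k)$. Condition (B3), applied to $S_k=\{(k,a_k)\}$, gives $\al$ such that $a_k\in B_\al(k)$ for infinitely many $k$. Put $x(k)=a_k$ for these $k$ and $x(k)=0$ for the others.

(2) Choose $n\geq m$ such that $B_\de(j)\subset B_\ga(j)$ for $j\geq n$. Whether a point $x\in[T_{\de,m}]$ belongs to $[T_{\ga,l}]$ depends only on $x\rs n$.

(3) If $x\in[T]$ and $T\in\cT$, then by (B1) the sequence $x\rs n$ followed by zeros also lies in $[T]$. So the eventually zero sequences are dense in $X_\cT$. By Proposition~\ref{p:retr}, they generate a countable dense subgroup of $G$.

(4) Put
\[
S_k=\{(j,s(j)): s\in O(w_k),\ |s|=j+1\}.
\]
Then $\mu(S_k)\leq2\|w_k\|$. The set $S_k$ is contained in the union of the graphs of the points of $w_k$, so $S_k\sqsubseteq B_\be$ for some $\be$. By (B3), after passing to a subsequence we have $S_k\subset B_\al$ for some $\al$ and all $k$.

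Let $\ga\geq\al$. Choose $n$ such that $B_\al(j)\subset B_\ga(j)$ for $j\geq n$. For almost all $k$ we have $\mu(S_k)<2^{-n}$, and then $S_k\subset B_\ga$. If $s\in\partial T_{\ga,l}$ has length $j+1$, then $s(j)\notin B_\ga(j)$. Therefore $s\notin O(w_k)$ for these $k$, that is, $w_k\in H_{\ga,l}$.
\end{proof}

\subsection{Factorization of continuous functions}

The group $G$ is not Lindel\"of, by Propositions~\ref{p:retr} and~\ref{p:X}(1). Nevertheless, the covers that measure the oscillation of a continuous function do have countable subcovers.

\begin{theorem}\label{t:fact}
All finite powers of the group $G$ are $\R$-factorizable.
\end{theorem}
\begin{proof}
Let $f\colon G^d\to\R$ be continuous. By Proposition~\ref{p:unif}, it suffices to prove that $f$ is $\om$-uniformly continuous. The group $G^d$ is covered by the ranges of countably many mappings of the form
\[
\ph\colon X^n\to G^d,\qquad
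\ph(x_1,\dots,x_n)=\Bigl(\sum_{i\in I_1}\hat x_i,\dots,\sum_{i\in I_d}\hat x_i\Bigr),
\]
where $I_1,\dots,I_d\subset\{1,\dots,n\}$. By Proposition~\ref{p:retr}, each of them is continuous on $X_\cT^n$. Fix such a $\ph$ and $\ep>0$. For a basic neighborhood $V$ of zero in $G$ put
\[
\Gamma(V)=\{x\in X^n: |f(\ph(x)+v)-f(\ph(x))|\leq\ep\text{ for all }v\in V^d\}.
\]
Call a subset of $X^n$ \term{small} if it is covered by countably many sets $\Gamma(V)$. We have to prove that $X^n$ is small. In the rest of the proof, subsets of $(\om^\om)^n$ carry the standard topology unless $X_\cT$ is mentioned.

Suppose that $X^n$ is not small. Let $F$ be the complement in $X^n$ of the union of all small open subsets of $X^n$. This union is small, since $X^n$ is second countable. Hence $F\neq\es$ and
\begin{equation}\label{eq:F}
\text{no nonempty relatively open subset of $F$ is small.}
\end{equation}

Let $\theta$ be a sufficiently large regular cardinal. Since $\ka$ is regular and uncountable, there is an elementary submodel $N$ of $H(\theta)$ such that $|N|<\ka$, the set $\de=N\cap\ka$ is an ordinal, and $(B_\al)_{\al<\ka}$, $f$, $\ph$, $\ep$ and $F$ belong to $N$. The set $F\cap N$ contains a point, and by elementarity there is $\be<\de$ such that all coordinates $x_i$ of this point satisfy $x_i\sqsubseteq B_\be$. By (B2), we can choose $m$ such that
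\[
D=F\cap N\cap K^n\neq\es,\qquad\text{where }K=[T_{\de,m}].
\]
Let $P$ be the closure of $D$ in $(\om^\om)^n$. This is a nonempty Polish space, and $P\subset K^n\subset X^n$.

\begin{claim}
There are an open set $U\subset(\om^\om)^n$ and a basic neighborhood $V$ such that $\es\neq P\cap U\subset\Gamma(V)$.
\end{claim}
\begin{proof}
For $1\leq i\leq n$, $\ga<\ka$ and $l\in\om$ consider the closed set
\[
P_{i,\ga,l}=\{x\in P: x_i\in[T_{\ga,l}]\}.
\]
Its boundary in $P$ is nowhere dense in $P$. If $\ga\geq\de$, then this boundary is empty by Proposition~\ref{p:X}(2). Since $\de<\ka\leq\covM$, by (F6) there is a point $y\in P$ outside all these boundaries. Then every neighborhood of $y$ in $X_\cT^n$ contains a neighborhood of $y$ in $P$. Hence the restriction of $\ph$ to $P$ is continuous at $y$.

Choose a basic neighborhood $V$ such that $f$ differs from $f(\ph(y))$ by at most $\ep/2$ on $\ph(y)+V^d+V^d$. Choose an open set $U\ni y$ with $\ph(P\cap U)\subset\ph(y)+V^d$. Then $P\cap U\subset\Gamma(V)$.
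\end{proof}

Let $V=V(\Phi,k_0)$, and let $\Phi_0$ consist of those trees in $\Phi$ that have the form $T_{\ga,l}$ with $\ga<\de$. Then $\Phi_0\in N$. Fix a point $x\in D\cap U$. By \eqref{eq:F}, no set $\Gamma(V(\Phi_0,k))$ contains a neighborhood of $x$ in $F$. So there are sequences $(x^k)_{k\in\om}$ and $(v^k)_{k\in\om}$ such that
\begin{enumerate}
\item[(i)] $x^k\in F$ and $x^k\to x$;
\item[(ii)] $v^k\in V(\Phi_0,k)^d$;
\item[(iii)] $|f(\ph(x^k)+v^k)-f(\ph(x^k))|>\ep$.
\end{enumerate}
These conditions are inherited by subsequences. As $k\to\infty$, the norms of the elements
\begin{equation}\label{eq:list}
\hat x^k_1+\hat x_1,\ \dots,\ \hat x^k_n+\hat x_n,\ v^k_1,\ \dots,\ v^k_d
\end{equation}
of $G$ tend to zero. Applying Proposition~\ref{p:X}(4) $n+d$ times, we may assume that for some $\al<\ka$
\begin{enumerate}
\item[(iv)] for all $\ga\geq\al$ and $l\in\om$, the elements \eqref{eq:list} lie in $H_{\ga,l}$ for almost all $k$.
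\end{enumerate}
All parameters of (i)--(iv), including $x$ and $\Phi_0$, belong to $N$. So the two sequences and $\al$ can be chosen in $N$. Then $\al<\de$ and $x^k\in N$ for all $k$.

Let $k$ be sufficiently large. By (iv), we have $\hat x^k_i+\hat x_i\in H_{\de,m}$ for all $i$. Since $x\in K^n$, (G3) gives $x^k\in K^n$. Together with (i), this yields
\[
x^k\in D\cap U\subset\Gamma(V).
\]
Every tree in $\Phi\setminus\Phi_0$ has the form $T_{\ga,l}$ with $\ga\geq\de>\al$. So (ii) and (iv) give $v^k\in V^d$. This contradicts (iii).
\end{proof}

\subsection{Products with countable groups}

Let $Y$ be the countable group of all finitely supported functions $y\colon\om^{<\om}\to\Z$. For a finite $\Phi\subset\cT$ put
\begin{align*}
W(\Phi)&=\{y\in Y: y(s)=0\text{ for all }s\in\textstyle\bigcup\Phi\},\\
W^+(\Phi)&=\{y\in W(\Phi): y(s)\geq0\text{ for all }s\in\om^{<\om}\}.
\end{align*}
We give $Y$ the group topology in which the subgroups $W(\Phi)$ form a base at zero. Each $s$ belongs to $T_{0,|s|}$, so the functions $y\mapsto y(s)$ are continuous and $Y$ is Hausdorff.

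The submonoids $W^+(\Phi)$ form a base at zero of a finer paratopological group topology. Denote this paratopological group by $Y^+$. The sets $W^+(\Phi)$ are closed in $Y$, so $Y^+$ is zero-dimensional and Tychonoff. Finally, let $Y^{\mathrm{disc}}$ be the same group with the discrete topology. Since $W^+(\Phi)\cap(-W^+(\Phi))=\{0\}$, we have $\sym Y^+=Y^{\mathrm{disc}}$.

\begin{theorem}\label{t:prod}
There is a continuous function on $G\times Y$ that is $\om$-uniformly continuous neither on $G\times Y$ nor on $G\times Y^+$. In particular, the product of the $\R$-factorizable group $G$ and the countable group $Y$ is not $\R$-factorizable.
\end{theorem}
\begin{proof}
For $x\in X$ and $y\in Y$ put
\[
\langle x,y\rangle=\sum_{n\in\om}y(x\rs n).
\]
This function is locally constant on $X_\cT\times Y$. Indeed, given $x$ and $y$, choose $T\in\cT$ with $x\in[T]$, and choose $n$ greater than the lengths of all sequences in the support of $y$. If $x'\in[T]\cap[x\rs n]$ and $y'\in y+W(\{T\})$, then $\langle x',y'\rangle=\langle x',y\rangle=\langle x,y\rangle$. By Proposition~\ref{p:retr}, the function
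\[
f(w,y)=
\begin{cases}
\langle r(w),y\rangle,& w\in G^{\mathrm{odd}},\\
0,& w\notin G^{\mathrm{odd}},
\end{cases}
\]
is continuous on $G\times Y$.

If $f$ is $\om$-uniformly continuous on $G\times Y$, then the same is true on $G\times Y^+$. Suppose the latter. Since $f$ is integer-valued and $f(\hat x,0)=0$, there are finite sets $\Phi_k\subset\cT$, $k\in\om$, such that for each $x\in X$ the function $y\mapsto\langle x,y\rangle$ vanishes on some $W^+(\Phi_k)$.

By Proposition~\ref{p:X}(1), there is $x\in X$ such that $x\notin[T]$ for all $T\in\bigcup_k\Phi_k$. Given $k$, choose $n$ such that $x\rs n$ lies in no tree from $\Phi_k$. The characteristic function $y$ of $\{x\rs n\}$ belongs to $W^+(\Phi_k)$, and $\langle x,y\rangle=1$. This is a contradiction. The last assertion follows from Statement~\ref{a:unif} and Theorem~\ref{t:fact}.
\end{proof}

\begin{theorem}\label{t:image}
There is a continuous isomorphism of a separable Abelian topological group, all of whose finite powers are $\R$-factorizable, onto a topological group that is not $\R$-factorizable.
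\end{theorem}
\begin{proof}
Consider the identity mapping $G\times Y^{\mathrm{disc}}\to G\times Y$. Its range is not $\R$-factorizable by Theorem~\ref{t:prod}. Its domain is separable by Proposition~\ref{p:X}(3).

Let $f$ be a continuous function on $G^d\times(Y^{\mathrm{disc}})^d$. By Theorem~\ref{t:fact}, each of the countably many functions $f(\,\cdot\,,y)$, $y\in Y^d$, factors through a continuous homomorphism of $G^d$ onto a second countable group. Let $\pi$ be the diagonal product of these homomorphisms. Then $f$ factors through the homomorphism $\pi\times\operatorname{id}$ onto the second countable group $\pi(G^d)\times(Y^{\mathrm{disc}})^d$.
\end{proof}

Since $\sym(G\times Y^+)=G\times Y^{\mathrm{disc}}$, the last proof, Theorem~\ref{t:prod} and Statement~\ref{a:unif} yield a counterpart for paratopological groups.

\begin{cor}\label{c:sym}
There is a Tychonoff Abelian paratopological group $H$ such that $\sym H$ is $\R$-factorizable and $H$ is not. Moreover, some continuous function on $H$ does not factor through any continuous homomorphism to a first countable semitopological group.
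\end{cor}

\section{Powers of Lindel\"of groups}\label{sec:powers}

A \term{slice} of $(\om^\om)^n$ is a set of the form $\{x:x_k=t\}$, where $1\leq k\leq n$ and $t\in\om^\om$. A \term{box} is a product $[s_1]\times\dots\times[s_n]$ of pairwise disjoint cones. A set is \term{thin} if it is covered by countably many slices. The next proposition is a variant of the construction from \cite{Prz1978}; closedness in it refers to the standard topology.

\begin{proposition}\label{p:part}
For every nonempty finite set $I$ there is a partition $\{A_i:i\in I\}$ of $\om^\om$ into uncountable sets such that every closed subset of a box in $(\om^\om)^n$, $n\geq1$, either is thin or meets all products $A_{i_1}\times\dots\times A_{i_n}$.
\end{proposition}
\begin{proof}
Let $F$ be a closed set that is not thin. Remove from $F$ the union of its relatively open thin subsets. We obtain a nonempty closed set $F'$ with no nonempty relatively open thin subsets. So every nonempty relatively open subset of $F'$ contains two points that differ in each coordinate. A Cantor scheme now gives $\gc$ points of $F'$, any two of which differ in each coordinate. A slice contains at most one of them. Hence $F$ is not covered by fewer than $\gc$ slices.

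Enumerate in type $\gc$ all tuples $(F,i_1,\dots,i_n)$, where $F$ is a closed subset of a box in $(\om^\om)^n$ that is not thin, and $i_k\in I$. At the step corresponding to such a tuple, choose $x\in F$ none of whose coordinates has been used before, and put $x_k$ into $A_{i_k}$. This is possible because the coordinates of a point of a box are distinct. Distribute the unused points arbitrarily. Each $A_i$ meets every uncountable closed subset of $\om^\om$ and is therefore uncountable.
\end{proof}

\begin{theorem}\label{t:power}
For every $d\geq2$ there is a Boolean topological group $L$ such that $L^{d-1}$ is Lindel\"of and $L^d$ is neither pseudo-$\aleph_1$-compact nor $\R$-factorizable.
\end{theorem}
\begin{proof}
Let $\cQ$ be the set of proper linear subspaces of $\Z_2^d$. By Proposition~\ref{p:part}, partition $\om^\om$ into a set $A$ and sets $A_Q$, $Q\in\cQ$. Put
\[
T_a=\{a\rs n:n\in\om\},\qquad
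\cT=\{T_a:a\in A\},\qquad
E=G(\om^\om,\cT).
\]
In the space $Z=(\om^\om)_\cT$ the points of $A$ are isolated, and all other points have their standard neighborhoods.

We identify $(u_1,\dots,u_d)\in E^d$ with the finitely supported function $u\colon\om^\om\to\Z_2^d$ whose $j$th coordinate is the characteristic function of $u_j$. Consider the subgroup
\[
L=\{u\in E^d: u(t)\in Q\text{ for all }Q\in\cQ\text{ and }t\in A_Q\}.
\]

\begin{claim}
Let $[s_1]\times\dots\times[s_n]$ be a box, and let each of the subspaces $Z_1,\dots,Z_n$ of $Z$ contain one of the sets $A_Q$. Then $\Lambda=\prod_{k}(Z_k\cap[s_k])$ is Lindel\"of.
\end{claim}
\begin{proof}
We argue by induction on $n$; the empty product is a point. Let $A_{Q_k}\subset Z_k$, and fix an open cover of $\Lambda$. Let $U$ be the union of all products of cones whose trace on $\Lambda$ lies in a member of the cover. Then $U\cap\Lambda$ is covered by countably many members. The set $F=\prod_k[s_k]\setminus U$ is closed in the standard topology. It misses $\prod_kA_{Q_k}$, because the points of $A_{Q_k}$ have standard neighborhoods. Hence $F$ is thin. The intersection of $\Lambda$ with each slice is Lindel\"of by the induction hypothesis. So $F\cap\Lambda$ is also covered by countably many members.
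\end{proof}

Let us show that $L^{d-1}$ is Lindel\"of. Its elements are finitely supported functions with values in $(\Z_2^d)^{d-1}$. For $c\in(\Z_2^d)^{d-1}$ and $t\in Z$, let $t\cdot c$ be the function equal to $c$ at $t$ and to zero elsewhere, and put
\[
Z_c=\{t\in Z:t\cdot c\in L^{d-1}\}.
\]
The $d-1$ components of $c$ span a proper subspace $Q$, and $A_Q\subset Z_c$. The mapping $t\mapsto t\cdot c$ is continuous by Proposition~\ref{p:retr}. Every element of $L^{d-1}$ has the form $t_1\cdot c_1+\dots+t_n\cdot c_n$ with distinct points $t_k\in Z_{c_k}$. Thus $L^{d-1}$ is a countable union of continuous images of spaces from the claim.

Let us show that $L^d$ is not pseudo-$\aleph_1$-compact. We write the elements of $L^d$ as matrices $p=(p_{ij})$ with entries in $E$ and rows in $L$. For $a\in A$, let $E_a$ be the open subgroup of $E$ consisting of all $w\in H_{T_a}$ of even cardinality. The complement of $[a\rs n]$ is a disjoint union of cones $[s]$ with $s\in\partial T_a$. Therefore
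\begin{equation}\label{eq:Ea}
O(w)\cap(T_a\cup\partial T_a)=
\begin{cases}
\es,& w\in E_a,\\
T_a,& w\in\hat a+E_a.
\end{cases}
\end{equation}
In particular, $r(w)=a$ for $w\in\hat a+E_a$. Put
\[
D_a=\{p\in L^d: p_{ii}\in\hat a+E_a\text{ for all }i,\ p_{ij}\in E_a\text{ for all }i\neq j\}.
\]
The set $D_a$ is clopen and contains the diagonal matrix $p^a$ with all diagonal entries equal to $\hat a$.

Let $p$ lie in the closure of $D=\bigcup_{a\in A}D_a$ in $L^d$. Then $p_{11}$ has odd cardinality; put $t=r(p_{11})$. Choose $n$ such that $p_{ij}\cap[t\rs n]\subset\{t\}$ for all $i,j$. There are $a\in A$ and $q\in D_a$ with $\|p_{ij}+q_{ij}\|<2^{-n}$ for all $i,j$. By Proposition~\ref{p:retr}, $t\rs n=a\rs n$. By (G1) and \eqref{eq:Ea},
\[
t\in p_{ij}\iff t\rs n\in O(p_{ij})\iff a\rs n\in O(q_{ij})\iff i=j.
\]
So the values of the rows of $p$ at $t$ span $\Z_2^d$. By the definition of $L$, this forces $t\in A$. Then $t$ is isolated in $Z$, and the matrices $q\in L^d$ with $q_{11}\in r^{-1}(t)$ form a neighborhood of $p$ that misses $D_a$ for all $a\neq t$. Thus $\{D_a:a\in A\}$ is an uncountable discrete family of nonempty clopen sets.

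It follows that the characteristic function of $D$ is continuous. Suppose that $L^d$ is $\R$-factorizable. By Statement~\ref{a:unif}, there is a countable family $\cV$ of basic neighborhoods of zero in $E$ with the following property: for each $a\in A$ there is $V\in\cV$ such that $p^a+q\in D$ whenever all entries of $q\in L^d$ lie in $V$. The members of $\cV$ involve only trees $T_b$ with $b$ in a countable set $A'\subset A$.

Since $A$ is uncountable, some $a\in A\setminus A'$ is the limit in the standard topology of a sequence of points $a_k\in A\setminus\{a\}$. By (G2) and (G3), each $V\in\cV$ contains $\hat a+\hat a_k$ for almost all $k$. So for large $k$ the diagonal matrix with diagonal $(\hat a_k,\hat a,\dots,\hat a)$ belongs to $D$. But $r(p_{11})=r(p_{22})$ for all $p\in D$, and $a_k\neq a$. This is a contradiction.
\end{proof}

Lindel\"of groups are $\R$-factorizable \cite[Theorem 8.1.6]{AT}, so the case $d=2$ answers the second problem from the introduction.

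\begin{cor}\label{c:square}
There is a Lindel\"of, hence $\R$-factorizable, Boolean group whose square is not $\R$-factorizable.
\end{cor}

These examples do not decide whether $\R$-factorizability is a topological invariant of groups \cite[Question 4]{RS2026}.

\begin{question}
Is there, in ZFC, an $\R$-factorizable group homeomorphic to a topological group that is not $\R$-factorizable?
\end{question}

\end{document}
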